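\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools,tikz}
\usepackage[font=footnotesize,labelfont=bf]{caption}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gcut}{\mathrm{GCut}}
\newcommand{\mucut}{\mu_{\mathrm{cut}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Markov Bases of Exponential Degree for Planar Binary Graph Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Markov width of a graph is the least degree of a Markov basis for its binary graph model. Develin and Sullivant conjectured that it is bounded on planar graphs and that it is controlled by the treewidth. We disprove both conjectures with a family of planar graphs of treewidth three whose Markov width is exponential in the number of vertices. The construction chains product and parity gadgets along a face of the generalized cut polytope. The same family disproves the conjecture of Sturmfels and Sullivant that a bound on the degrees of the generators of a cut ideal passes to minors. We also show that the largest Markov width of a graph with $n$ vertices and treewidth $k$ is $2^{\Theta(n)}$ for each fixed $k\geq 3$, and that the complete graph has Markov width $2^{\Theta(n^2\log n)}$.
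\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ determines a hierarchical model for binary data, with one random variable for each vertex and one pairwise interaction for each edge. This is the \emph{binary graph model} of $G$, also known as the Ising model with arbitrary couplings and fields. An exact test of this model compares the observed contingency table to all other tables with the same edge marginals. Diaconis and Sturmfels \cite{DiaconisSturmfels} showed how to sample these tables by a random walk whose steps come from a \emph{Markov basis}, that is, from a generating set of the toric ideal of the model. The degree of a step is the number of observations that it changes. The least degree that suffices for all tables is the \emph{Markov width} $\mu(G)$.

For the simplest graphs the Markov width is small. It is at most $2$ for forests \cite{Dobra}. Develin and Sullivant \cite{DevelinSullivant} proved that it is $4$ for cycles and for the graphs $K_{2,n}$ with $n\geq2$. Kr\'al', Norine and Pangr\'ac \cite{KNP} then proved that $\mu(G)\leq 4$ exactly when $G$ has no $K_4$ minor, or equivalently when $G$ has treewidth at most two. Bounds independent of $n$ are also known for $K_{3,n}$ \cite{RauhSullivant} and, more generally, for graphs obtained by gluing many copies of fixed graphs along a common subgraph \cite{DraismaOosterhof}. Develin and Sullivant conjectured that the Markov width of planar graphs is bounded by a constant, and more strongly by $6$. They also conjectured that the Markov width is controlled by the treewidth.

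Binary graph models are special cases of cut ideals, which were introduced by Sturmfels and Sullivant \cite{SturmfelsSullivant}. Contracting an edge does not increase the degree needed to generate a cut ideal. Sturmfels and Sullivant conjectured that the same holds for deleting an edge, so that the graphs whose cut ideals are generated in degree at most $k$ form a minor-closed class for every $k$. Engstr\"om \cite{Engstrom} proved this for $k=2$, where the class consists of the graphs with no $K_4$ minor.

Less is known about lower bounds. Develin and Sullivant showed that $\mu(K_n)$ grows at least linearly. The best bound we know of is $\mu(K_n)=\Omega(n^{2-\varepsilon})$ for every $\varepsilon>0$, from \cite{KNP}. The work closest in spirit to ours is that of De Loera and Onn \cite{DeLoeraOnn}, who proved that Markov bases of three-way tables are arbitrarily complicated by encoding linear systems in such tables. There the graph is a fixed triangle, and the complexity comes from letting the numbers of states grow.

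In this paper we disprove all three of these conjectures and determine the order of $\log\mu(K_n)$. We state our construction in terms of the \emph{generalized cut polytope} of Coons, Cummings, Hollering and Maraj \cite{CCHM}. It records the parities of a configuration on the faces of a simplicial complex, and it is related to the usual product coordinates by a covariance map whose coefficients are powers of $-2$. In \cite{CCHM}, these coordinates are combined with switching and Gale duality to find facets. We instead study integer affine dependencies among the vertices. We construct a face on which the parity coordinate of each edge in a sequence equals the product coordinate of the next edge. A dependency on this face is then multiplied by $-2$ at every step.

In Section~\ref{sec:prelim}, we give background on Markov bases and generalized cut polytopes. In Section~\ref{sec:faces}, we explain how a face forces moves of large degree. Section~\ref{sec:planar} constructs planar graphs of treewidth three with $4m-1$ vertices and Markov width at least $2^{m+1}$. One of them has seven vertices and Markov width at least $8$. Section~\ref{sec:cut} treats edge deletion and cut ideals. In Section~\ref{sec:complete}, we prove that $\mu(K_n)=2^{\Theta(n^2\log n)}$. The matching upper bounds follow from standard methods and are proved in the appendix.

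\section{Preliminaries}\label{sec:prelim}

In this section we recall the objects that we use. We refer to \cite{Sturmfels} for toric ideals and to \cite{DezaLaurent} for cut polytopes. All logarithms have base two.

Let $G$ be a simple graph with vertex set $V$. We regard $G$ as a simplicial complex whose faces are the empty set, the vertices and the edges. A \emph{configuration} is a point $x\in\{0,1\}^V$. For $F\subset V$, we define three functions of a configuration:
\[
y_F(x)=\prod_{i\in F}x_i,\qquad
d_F(x)=\Big(\sum_{i\in F}x_i\Big)\bmod 2,\qquad
\chi_F(x)=1-2d_F(x).
\]

\begin{defn}[\cite{CCHM}]
The \emph{generalized cut polytope} $\Gcut(G)$ is the convex hull of the vectors $(d_F(x))_F$ for $x\in\{0,1\}^V$, where $F$ runs over the nonempty faces of $G$.
\end{defn}

The product coordinates $y_F$ and the parity coordinates $d_F$ are related by the \emph{generalized covariance map} of \cite[Section 3]{CCHM},
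\begin{equation}\label{eq:cov}
d_F=\sum_{\emptyset\neq H\subset F}(-2)^{\#H-1}y_H .
\end{equation}
For an edge $F=ij$, this is the classical identity $d_{ij}=x_i+x_j-2x_ix_j$. The system \eqref{eq:cov} is triangular, so
\[
L(G):=\operatorname{span}\{y_F \mid F\text{ is a face of }G\}
=\operatorname{span}\{\chi_F \mid F\text{ is a face of }G\}.
\]
This is the space of affine functions on the vertices of $\Gcut(G)$. We call its elements \emph{observed} functions. Since $x_i^2=x_i$, any polynomial of degree at most two in the variables of a clique of $G$ is observed.

A \emph{table} is a function $T\colon\{0,1\}^V\to\N$, which we think of as a multiset of observations. Its \emph{marginal} on $B\subset V$ is obtained by summing over the coordinates outside $B$. We write $\ip{f}{T}=\sum_x f(x)T(x)$. Two tables lie in the same \emph{fiber} if $\ip{f}{T}=\ip{f}{T'}$ for all $f\in L(G)$. Equivalently, they have the same marginals on all faces of $G$.

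\begin{defn}
A \emph{move} for $G$ is a function $w\colon\{0,1\}^V\to\Z$ such that $\ip{f}{w}=0$ for all $f\in L(G)$. Its \emph{degree} is $\deg(w)=\frac12\|w\|_1$. The \emph{Markov width} $\mu(G)$ is the least $D$ such that any two tables in the same fiber are joined by a sequence of tables whose consecutive differences are moves of degree at most $D$.
\end{defn}

By \cite{DiaconisSturmfels}, $\mu(G)$ is also the largest degree of a minimal generator of the toric ideal of the model. The moves are the integer affine dependencies among the vertices of $\Gcut(G)$, so they span the space from which its Gale transform is built. The characters $\chi_F$ are pairwise orthogonal, so this space has as a basis the characters of the nonfaces of $G$.

\begin{ex}\label{ex:triangle}
Let $G$ be the triangle on $\{1,2,3\}$. Its only nonface is $123$, so every move is an integer multiple of $\chi_{123}$. This move exchanges the four even configurations with the four odd ones. Hence $\mu(K_3)=4$.
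\end{ex}

We can now state the two questions of Develin and Sullivant \cite{DevelinSullivant}.

\begin{problem}\label{pr:DS}
Is $\mu(G)$ bounded on planar graphs? Is it bounded on the graphs of treewidth at most $k$, for each fixed $k$?
\end{problem}

Recall that a \emph{tree decomposition} of $G$ is a tree whose nodes are subsets of $V$, called bags. Every face of $G$ must lie in some bag, and the bags containing a given vertex must form a subtree. The \emph{treewidth} of $G$ is the least $k$ for which there is a tree decomposition with bags of size at most $k+1$.

\section{Faces and Hidden Coordinates}\label{sec:faces}

This section reduces lower bounds on $\mu(G)$ to linear algebra on a face of $\Gcut(G)$, and describes the faces that we need.

\subsection{Motivation and Construction}
A move vanishes on every observed function, but it may change a hidden coordinate such as $y_F$ for a nonface $F$. On a proper face of the polytope, different hidden coordinates can become linearly related. If a unit change in one of them forces a large change in another, then small moves cannot connect all fibers.

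\begin{defn}
A set $X\subset\{0,1\}^V$ is \emph{facial} for $G$ if it is the zero set of a nonnegative function in $L(G)$. Equivalently, $X$ indexes the vertices of a face of $\Gcut(G)$.
\end{defn}

An intersection of facial sets is facial, since we can add the corresponding functions. Restriction to a face is a standard tool for toric ideals, and we use it in the following form.

\begin{lemma}\label{lem:criterion}
Let $X$ be facial for $G$ and let $h$ be a real function on $\{0,1\}^V$. Suppose that some move $w$ supported on $X$ has $\ip{h}{w}\neq0$. Then some move $w'$ supported on $X$ has $\ip{h}{w'}\neq0$ and $\deg(w')\leq\mu(G)$.
\end{lemma}

\begin{proof}
Let $X$ be the zero set of the nonnegative function $f\in L(G)$. The positive and negative parts $w^+$ and $w^-$ are tables in the same fiber. Every table $T$ in this fiber has $\ip{f}{T}=\ip{f}{w^+}=0$, so it is supported on $X$. Join $w^-$ to $w^+$ by moves of degree at most $\mu(G)$. These moves are supported on $X$ and sum to $w$, so one of them has nonzero pairing with $h$.
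\end{proof}

The next lemma converts a change in a hidden coordinate into a bound on the degree.

\begin{lemma}\label{lem:triangle}
Let $F$ be the vertex set of a triangle in $G$. Every move $w$ satisfies $\deg(w)\geq 4\,|\ip{y_F}{w}|$.
\end{lemma}

\begin{proof}
The marginal of $w$ on $F$ is a move for the triangle. By Example~\ref{ex:triangle}, its eight entries have the same absolute value. The entry at $111$ is $\ip{y_F}{w}$, and taking marginals does not increase the $\ell_1$-norm.
\end{proof}

\begin{rmk}\label{rmk:monotone}
If $H$ is obtained from $G$ by deleting a vertex or contracting an edge, then $\mu(H)\leq\mu(G)$ \cite{DevelinSullivant}. Indeed, the sets $\{x_i=0\}$ and, for an edge $ij$, $\{d_{ij}=0\}$ are facial, and the restriction of $L(G)$ to such a set is $L(H)$.
\end{rmk}

\subsection{Products and Parities as Facial Conditions}
The first function below is Rosenberg's penalty for a product \cite{Rosenberg}, and the second is the usual penalty for a half adder.

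\begin{lemma}\label{lem:gates}
Let $u,v,a,b\in\{0,1\}$.
\begin{enumerate}
\item The function $uv-2a(u+v)+3a$ is nonnegative. It vanishes exactly when $a=uv$.
\item The function $(u+v-2b-a)^2$ vanishes exactly when $b=uv$ and $a=u+v-2uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a=0$, the first function is $uv$. For $a=1$, it takes the values $3,1,0$ when $u+v=0,1,2$ respectively. The second function vanishes exactly when $b$ and $a$ are the binary digits of $u+v$.
\end{proof}

Thus a triangle can force a vertex to equal the product coordinate of an edge, and a $K_4$ can force a vertex to equal its parity coordinate. In a complete graph, the first construction also applies to affine forms.

\begin{lemma}\label{lem:extend}
Let $X$ be facial for the complete graph on $V$. Let $\ell$ and $\ell'$ be affine forms that take values in $\{0,1\}$ on $X$. Then $\{(x,\ell(x)\ell'(x))\mid x\in X\}$ is facial for the complete graph on $V\cup\{a\}$, where $a$ is a new vertex.
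\end{lemma}

\begin{proof}
Let $X$ be the zero set of the nonnegative observed function $f$. The function
\[
\lambda f+\ell\ell'-2a(\ell+\ell')+3a
\]
has degree at most two. For large $\lambda$, it is positive whenever $x\notin X$. For $x\in X$, Lemma~\ref{lem:gates}(1) applies.
\end{proof}

\section{The Markov Width of Planar Graphs}\label{sec:planar}

In this section, we give a negative answer to both parts of Problem~\ref{pr:DS}. We use the same symbol for a vertex and for its binary variable.

\begin{defn}
For $m\geq 2$, the graph $G_m$ has a vertex $c$, vertices $u_i,v_i$ for $1\leq i\leq m$, and vertices $a_i,b_i$ for $1\leq i<m$. Its edges are those of the cliques
\begin{align*}
&\{c,u_i,v_i\} &&\text{for } 1\leq i\leq m,\\
&\{u_i,v_i,a_i,b_i\}\ \text{ and }\ \{a_i,u_{i+1},v_{i+1}\} &&\text{for } 1\leq i<m.
\end{align*}
\end{defn}

The graph $G_3$ is shown in Figure~\ref{fig:G3}. Note that $c$ is not adjacent to any $a_i$ or $b_i$.

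\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\foreach \i in {1,2,3}{
  \coordinate (u\i) at (3.6*\i,1);
  \coordinate (v\i) at (3.6*\i,-1);
  \draw (u\i)--(v\i);
}
\foreach \i/\j in {1/2,2/3}{
  \coordinate (a\i) at (3.6*\i+2.3,0);
  \coordinate (b\i) at (3.6*\i+.9,0);
  \draw (u\i)--(a\i)--(v\i) (u\i)--(b\i)--(v\i) (a\i)--(b\i);
  \draw (u\j)--(a\i)--(v\j);
  \draw[fill=white] (a\i) circle [radius=.07];
  \draw[fill=white] (b\i) circle [radius=.07];
  \node[above=3pt] at (a\i) {$a_{\i}$};
  \node[left=2pt] at (b\i) {$b_{\i}$};
}
\foreach \i in {1,2,3}{
  \fill (u\i) circle [radius=.08];
  \fill (v\i) circle [radius=.08];
  \node[above] at (u\i) {$u_{\i}$};
  \node[below] at (v\i) {$v_{\i}$};
}
\end{tikzpicture}
\caption{The graph $G_3-c$. The vertex $c$ lies in the outer face and is joined to the black vertices.}
\label{fig:G3}
\end{figure}

\begin{thm}\label{thm:planar}
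The graph $G_m$ is planar, has treewidth three and has $4m-1$ vertices. Its Markov width satisfies $\mu(G_m)\geq 2^{m+1}$.
\end{thm}

The proof has three steps. We first find a face on which the parity of $u_iv_i$ equals the product $u_{i+1}v_{i+1}$. We then show that on this face, the change in the hidden coordinate $cu_iv_i$ doubles in absolute value from one index to the next. Finally, we use switching to produce a move for which these changes are not zero.

Let $X_m$ be the set of configurations that satisfy
\begin{equation}\label{eq:face}
b_i=u_iv_i,\qquad a_i=u_i+v_i-2u_iv_i=u_{i+1}v_{i+1}\qquad\text{for } 1\leq i<m.
\end{equation}
For a move $w$, put $h_i(w)=\ip{cu_iv_i}{w}$.

\begin{lemma}\label{lem:double}
The set $X_m$ is facial for $G_m$. Every move $w$ supported on $X_m$ satisfies $h_{i+1}(w)=-2h_i(w)$ for $1\leq i<m$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:gates}(2) to each clique $\{u_i,v_i,a_i,b_i\}$ and Lemma~\ref{lem:gates}(1) to each clique $\{a_i,u_{i+1},v_{i+1}\}$. The sum of these functions is observed and nonnegative, and its zero set is $X_m$.

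Multiplying \eqref{eq:face} by $c$ shows that on $X_m$,
\[
cu_{i+1}v_{i+1}=cu_i+cv_i-2\,cu_iv_i .
\]
The functions $cu_i$ and $cv_i$ are observed, so their pairings with $w$ vanish.
\end{proof}

The equations \eqref{eq:face} do not involve $c$. Hence $X_m=Y_m\times\{0,1\}$, where $Y_m$ is a set of configurations of $G_m-c$. In other words, the face is invariant under switching with respect to $\{c\}$. We look for a move that changes sign under this switching, as in a Lawrence lifting \cite[Chapter 7]{Sturmfels}.

\begin{lemma}\label{lem:exists}
There is a move $w$ supported on $X_m$ with $h_1(w)=1$.
\end{lemma}

\begin{proof}
A point of $Y_m$ is determined by the pairs $\omega_i=(u_i,v_i)$. The only condition on these pairs is that, for each $i<m$, we have $\omega_{i+1}=11$ if and only if $\omega_i\in\{10,01\}$. So the following are points of $Y_m$, where every pair that is not mentioned equals $00$:
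\begin{itemize}
\item the point $O$, in which all pairs are $00$;
\item the point $P_0$, with $\omega_1=11$;
\item for $1\leq i\leq m$, the point $P_i$, with $\omega_i=10$ and, if $i<m$, with $\omega_{i+1}=11$;
\item for $1\leq i\leq m$, the point $Q_i$, with $\omega_i=01$ and, if $i<m$, with $\omega_{i+1}=11$.
\end{itemize}
Define $z\colon Y_m\to\Z$ by
\[
z(P_0)=1,\qquad z(P_i)=z(Q_i)=-(-2)^{i-1}\quad\text{for } 1\leq i\leq m.
\]
Choose $z(O)$ so that the values of $z$ sum to zero, and let $z$ vanish elsewhere. Then $\ip{u_1}{z}=z(P_0)+z(P_1)=0$. For $1\leq i<m$,
\[
\ip{u_{i+1}}{z}=z(P_i)+z(Q_i)+z(P_{i+1})=-2(-2)^{i-1}-(-2)^i=0.
\]
By symmetry, $\ip{v_i}{z}=0$ for all $i$.

Now set $w(x,c)=(2c-1)z(x)$ for $x\in Y_m$, and let $w$ vanish outside $X_m$. If a face $F$ of $G_m$ does not contain $c$, then $\ip{y_F}{w}=0$ because the terms with $c=0$ and $c=1$ cancel. The remaining faces are $c$, $cu_i$ and $cv_i$. They give the pairings $\ip{1}{z}$, $\ip{u_i}{z}$ and $\ip{v_i}{z}$, all of which vanish. So $w$ is a move. Finally, $h_1(w)=\ip{u_1v_1}{z}=z(P_0)=1$.
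\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Draw $G_m-c$ as in Figure~\ref{fig:G3}, with each $b_i$ inside the triangle $u_iv_ia_i$. All of the vertices $u_i$, $v_i$ and $a_i$ lie on the outer face. A vertex placed in this face can be joined to all of them without crossings, so $G_m$ is planar.

Next, consider the path of bags
\[
\{c,u_1,v_1,a_1\},\ \{c,a_1,u_2,v_2\},\ \{c,u_2,v_2,a_2\},\ \dots,\ \{c,a_{m-1},u_m,v_m\},
\]
and attach the leaf $\{u_i,v_i,a_i,b_i\}$ to the bag $\{c,u_i,v_i,a_i\}$ for each $i<m$. This is a tree decomposition with bags of size four. Since $G_m$ contains $K_4$, its treewidth is exactly three.

By Lemmas~\ref{lem:criterion}, \ref{lem:double} and~\ref{lem:exists}, there is a move $w$ supported on $X_m$ with $\deg(w)\leq\mu(G_m)$ and $h_1(w)\neq0$. Since $h_1(w)$ is an integer, Lemma~\ref{lem:double} gives $|h_m(w)|\geq2^{m-1}$. Applying Lemma~\ref{lem:triangle} to the triangle $cu_mv_m$, we obtain
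\[
\mu(G_m)\geq\deg(w)\geq4\,|h_m(w)|\geq 2^{m+1}.\qedhere
\]
\end{proof}

\begin{ex}\label{ex:seven}
The planar graph $G_2$ has seven vertices and $\mu(G_2)\geq8$, so it already violates the conjectured bound of $6$. The columns below are six points of $Y_2$, and the last row defines a function $z$ on them:
\[
\begin{array}{c|rrrrrr}
u_1&1&0&0&0&1&0\\
v_1&1&0&0&0&0&1\\
b_1&1&0&0&0&0&0\\
a_1&0&0&0&0&1&1\\
u_2&1&1&0&0&1&1\\
v_2&0&0&1&0&1&1\\ \hline
z&1&1&2&-2&-1&-1
\end{array}
\]
The last row sums to zero and is orthogonal to the rows $u_1,v_1,u_2,v_2$. So $w=(2c-1)z$ is a move of degree $8$, with $h_1(w)=1$ and $h_2(w)=-2$. Moves of degree at most $7$ within the fiber of $w^+$ preserve $\ip{cu_1v_1}{T}$, and therefore they cannot join $w^+$ to $w^-$.
\end{ex}

Exponential growth is the worst possible for bounded treewidth. The Markov width is at most $4$ for treewidth at most two \cite{KNP}, so the following result gives the order of growth in all remaining cases.

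\begin{cor}\label{cor:treewidth}
Fix $k\geq3$. The largest Markov width of a graph with $n$ vertices and treewidth at most $k$ is $2^{\Theta(n)}$.
\end{cor}

\begin{proof}
For the lower bound, add at most three isolated vertices to a suitable $G_m$ and use Remark~\ref{rmk:monotone}. The upper bound is Proposition~\ref{prop:uppertw}.
\end{proof}

The large degree of the vertex $c$ is not essential.

\begin{cor}
There are planar graphs of maximum degree three with $n$ vertices and Markov width $2^{\Omega(n)}$.
\end{cor}

\begin{proof}
In a plane drawing of $G_m$, replace each vertex of degree $d$ by a path on $d$ vertices. Attach the $d$ edges to this path in their cyclic order, one to each vertex. The new graph is planar and has maximum degree three. Since $G_m$ has $10m-7$ edges, the new graph has $20m-14$ vertices. It contracts to $G_m$, so Remark~\ref{rmk:monotone} applies.
\end{proof}

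\section{Edge Deletion and Cut Ideals}\label{sec:cut}

This section shows that Remark~\ref{rmk:monotone} fails badly for edge deletion. We use the following known fact about reducible models \cite{HostenSullivant,DobraSullivant}; see also \cite[Section 2]{SturmfelsSullivant}.

\begin{prop}\label{prop:glue}
Let $G$ be the union of two induced subgraphs $H_1$ and $H_2$ whose common vertices are the two ends of an edge. Then $\mu(G)\leq\max\{2,\mu(H_1),\mu(H_2)\}$.
\end{prop}

Let $G_m^+$ be obtained from $G_m$ by adding the edges $ca_i$ for $1\leq i<m$. Let $\kappa$ be the largest Markov width of a graph with at most six vertices.

\begin{thm}\label{thm:deletion}
For every $m\geq 2$, we have $\mu(G_m^+)\leq\kappa$, while the spanning subgraph $G_m$ of $G_m^+$ has $\mu(G_m)\geq2^{m+1}$.
\end{thm}

\begin{proof}
For $1\leq i\leq m$, let $H_i$ be the subgraph of $G_m^+$ induced on $\{c,a_{i-1},u_i,v_i,a_i,b_i\}$, where we omit the undefined symbols $a_0$, $a_m$ and $b_m$. Every edge of $G_m^+$ lies in some $H_i$. The graph $H_1\cup\dots\cup H_i$ meets $H_{i+1}$ in the edge $ca_i$. Since $\kappa\geq2$, Proposition~\ref{prop:glue} and induction give $\mu(G_m^+)\leq\kappa$. The second bound is Theorem~\ref{thm:planar}.
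\end{proof}

The \emph{cut ideal} of a graph $\Gamma$ is the toric ideal of the vertices of its cut polytope. Write $\mucut(\Gamma)$ for the largest degree of a minimal generator of this ideal. Let $\hat G$ be the suspension of $G$, obtained by adding a vertex adjacent to all others. After relabeling coordinates, the cut polytope of $\hat G$ is $\Gcut(G)$ \cite[Section 3]{CCHM}. Hence $\mucut(\hat G)=\mu(G)$, as was shown in \cite{SturmfelsSullivant}. The first part of the next result disproves the conjecture on minors from \cite[Section 3]{SturmfelsSullivant}.

\begin{cor}\label{cor:cut}
\leavevmode
\begin{enumerate}
\item For every $k\geq\kappa$, the class of graphs $\Gamma$ with $\mucut(\Gamma)\leq k$ is not closed under taking minors.
\item There are graphs $\Gamma$ with $4m$ vertices, treewidth four and no $K_6$ minor such that $\mucut(\Gamma)\geq2^{m+1}$.
\end{enumerate}
\end{cor}

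\begin{proof}
For (1), choose $m\geq2$ with $2^{m+1}>k$. By Theorem~\ref{thm:deletion}, the suspension of $G_m^+$ belongs to the class and its subgraph $\hat G_m$ does not.

For (2), take $\Gamma=\hat G_m$. Adding the new vertex to every bag shows that its treewidth is at most four, and equality holds because it contains $K_5$. A $K_6$ minor of $\hat G_m$ would give a $K_5$ minor of the planar graph $G_m$.
\end{proof}

\section{The Markov Width of Complete Graphs}\label{sec:complete}

In Section~\ref{sec:planar}, a bounded number of new vertices multiplied a hidden coordinate by $-2$. In a complete graph, a bounded number of new vertices can multiply it by $n^{\Omega(n)}$. This leads to the following theorem.

\begin{thm}\label{thm:complete}
As $n\to\infty$,
\[
\Big(\frac1{96}-o(1)\Big)n^2\log n\ \leq\ \log\mu(K_n)\ \leq\ \Big(\frac12+o(1)\Big)n^2\log n .
\]
\end{thm}

The large multiplier comes from an ill-conditioned matrix. We quote the existence of such matrices from Alon and Vu \cite{AlonVu}; see also \cite{Ziegler}.

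\begin{thm}[Alon--Vu]\label{thm:AV}
For every $r$, there is an invertible $r\times r$ matrix with entries in $\{0,1\}$ whose inverse has an entry of absolute value at least $r^{r/2}2^{-O(r)}$.
\end{thm}

The next lemma imposes $ml$ linear equations at the cost of only $2m+2l+4$ new vertices. It lets many blocks of equations share one copy of the matrix. We identify a subset of $\Omega$ with its indicator function, and we write $z(A)=\sum_{\omega\in A}z(\omega)$.

\begin{lemma}\label{lem:rectangles}
Let $\Omega$ be facial for $K_N$. Let $U_1,\dots,U_m$ and $R_1,\dots,R_l$ be subsets of $\Omega$ whose indicator functions are restrictions of affine forms, and put
\[
\Lambda=\{z\in\Z^\Omega\mid z(U_j\cap R_k)=0\text{ for all }j\text{ and }k\}.
\]
Then $K_{N+2m+2l+4}$ has a facial set $X$ in bijection with $\Omega\times\{0,1\}^4$ such that the map
\[
w\longmapsto z,\qquad z(\omega)=w(\omega,1,1,1,1),
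\]
sends the moves supported on $X$ onto $\Lambda$.
\end{lemma}

\begin{proof}
Add four unconstrained variables $\alpha,\alpha',\beta,\beta'$. Using Lemma~\ref{lem:extend} repeatedly, add variables equal to the products
\[
\alpha'U_j,\qquad A_j=\alpha\cdot(\alpha'U_j),\qquad
\beta'R_k,\qquad B_k=\beta\cdot(\beta'R_k).
\]
This gives a facial set $X$ whose points are determined by $(\omega,\alpha,\alpha',\beta,\beta')$. If $w$ is a move supported on $X$, then $0=\ip{A_jB_k}{w}=z(U_j\cap R_k)$. So $z\in\Lambda$.

Conversely, let $z\in\Lambda$ and define
\[
w(\omega,\alpha,\alpha',\beta,\beta')=(-1)^{\alpha+\alpha'+\beta+\beta'}z(\omega).
\]
This function is orthogonal to every function on $X$ that is independent of at least one of the four bits. Each $A_j$ depends on no bits other than $\alpha,\alpha'$, and each $B_k$ on none other than $\beta,\beta'$. Every other variable depends on at most one bit. So the only monomials of degree at most two that can depend on all four bits are the $A_jB_k$. For these, $\ip{A_jB_k}{w}=z(U_j\cap R_k)=0$. Hence $w$ is a move, and it maps to $z$.
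\end{proof}

\begin{prop}\label{prop:matrix}
Let $C$ be an invertible $r\times r$ matrix with entries in $\{0,1\}$, and let $M=(C^{-1})_{pq}$ be an entry of its inverse. For every $m\geq1$,
\[
\mu(K_{4m+3r+12})\geq|M|^m.
\]
\end{prop}

\begin{proof}
Begin with variables $s_0,\dots,s_m$ and $t_0,\dots,t_r$. The zero set of
\[
\Big(\sum_j s_j-1\Big)^2+\Big(\sum_i t_i-1\Big)^2
\]
is facial. Its points are the pairs $(j,i)$ for which $s_j=t_i=1$. The affine forms
\[
\pi_\delta=\sum_{j\equiv\delta \ (\mathrm{mod}\ 2)}s_j\quad(\delta=0,1),\qquad
\rho_k=\sum_{i=1}^rC_{ki}t_i\quad(1\leq k\leq r),\qquad t_0+t_p
\]
take values in $\{0,1\}$ on this set. By Lemma~\ref{lem:extend}, we may add variables equal to the $m$ products $s_jt_0$ for $0\leq j<m$ and to the four products $\pi_\delta\cdot(t_0+t_p)$ and $\pi_\delta\cdot\rho_q$. This gives a facial set $\Omega$ for $K_{2m+r+6}$, whose points are still indexed by the pairs $(j,i)$.

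The following indicator functions are affine forms in the variables of $\Omega$:
\begin{align*}
U_j&=s_j+s_{j-1}t_0 &&\text{for }1\leq j\leq m,\\
R_k&=\rho_k &&\text{for }1\leq k\leq r,\ k\neq q,\\
R'_\delta&=\pi_\delta\cdot(t_0+t_p)+\pi_{1-\delta}\cdot\rho_q &&\text{for }\delta=0,1.
\end{align*}
The set $U_j$ consists of the pairs $(j,i)$ for $0\leq i\leq r$, together with $(j-1,0)$. Apply Lemma~\ref{lem:rectangles} to the sets $U_j$ and the $r+1$ sets $R_k$ and $R'_\delta$. The resulting complete graph has $4m+3r+12$ vertices.

For $z\in\Z^\Omega$, write $\zeta_j=z(j,0)$ and $z_j=(z(j,1),\dots,z(j,r))^{tr}$. For each $1\leq j\leq m$, the equations of $\Lambda$ are
\begin{align*}
(Cz_j)_k&=0 &&\text{from }U_j\cap R_k\text{ with }k\neq q,\\
(Cz_j)_q+\zeta_{j-1}&=0 &&\text{from }U_j\cap R'_\delta\text{ with }\delta\not\equiv j \pmod 2,\\
z(j,p)+\zeta_j&=0 &&\text{from }U_j\cap R'_\delta\text{ with }\delta\equiv j \pmod 2.
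\end{align*}
Writing $e_q$ for the $q$th unit vector, these are equivalent to
\[
z_j=-\zeta_{j-1}C^{-1}e_q\qquad\text{and}\qquad \zeta_j=M\zeta_{j-1}.
\]
The system has a rational solution with $\zeta_0=1$, and so it has an integer solution with $\zeta_0\neq0$.

By Lemmas~\ref{lem:rectangles} and~\ref{lem:criterion}, there is a move $w$ supported on $X$, of degree at most $\mu(K_{4m+3r+12})$, whose image in $\Lambda$ has $\zeta_0\neq0$. Since $\zeta_0$ is an integer, the entry $\zeta_m=M^m\zeta_0$ of $w$ has absolute value at least $|M|^m$. The entries of a move sum to zero, so its degree is at least the absolute value of each entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $m=\lfloor n/8\rfloor$ and $r=\lfloor n/6\rfloor-4$, so that $4m+3r+12\leq n$. By Remark~\ref{rmk:monotone}, Proposition~\ref{prop:matrix} and Theorem~\ref{thm:AV},
\[
\log\mu(K_n)\geq m\Big(\frac r2\log r-O(r)\Big)=\Big(\frac1{96}-o(1)\Big)n^2\log n.
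\]
The upper bound is Proposition~\ref{prop:uppergeneral} with $D=1+n+\binom n2$.
\end{proof}

We close with what remains open. We have not tried to optimize the constants in Theorem~\ref{thm:complete}. For planar graphs with $n$ vertices, Theorem~\ref{thm:planar} and Proposition~\ref{prop:uppergeneral} place the largest Markov width between $2^{\Omega(n)}$ and $2^{O(n\log n)}$. Finally, Sturmfels and Sullivant \cite{SturmfelsSullivant} also conjectured that $\mucut(\Gamma)\leq4$ whenever $\Gamma$ has no $K_5$ minor. Our construction does not decide this, since the suspension of a parity gadget is $K_5$. By Corollary~\ref{cor:cut}, no bound of this kind holds when $K_5$ is replaced by $K_6$.

\appendix

\section{Upper Bounds on the Markov Width}

In this appendix, we prove the upper bounds used in Corollary~\ref{cor:treewidth} and Theorem~\ref{thm:complete}. Both rest on the standard estimate for Graver bases \cite[Chapter 4]{Sturmfels}. A vector $g$ is \emph{conformal} to $w$ if $g^+\leq w^+$ and $g^-\leq w^-$.

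\begin{lemma}\label{lem:graver}
Let $A$ be an integer matrix with $N$ columns and rank at most $D$, all of whose minors have absolute value at most $\Theta\geq1$. Every integer vector $w\in\ker A$ is a sum of integer vectors in $\ker A$ that are conformal to $w$ and have $\ell_1$-norm at most $N(D+1)\Theta$.
\end{lemma}

\begin{proof}
We can write $w=\sum_j\lambda_jg_j$ with at most $N$ terms, where $\lambda_j\geq0$ and each $g_j$ is a primitive integer circuit whose nonzero entries have the same signs as those of $w$. By Cramer's rule, a circuit has at most $D+1$ nonzero entries, each of absolute value at most $\Theta$. Take $\lfloor\lambda_j\rfloor$ copies of each $g_j$, together with the remainder $\sum_j(\lambda_j-\lfloor\lambda_j\rfloor)g_j$. The remainder is an integer vector, and it satisfies the stated bound.
\end{proof}

\begin{prop}\label{prop:uppergeneral}
Let $G$ have $n$ vertices and $e$ edges, and put $D=1+n+e$. Then $\mu(G)\leq2^n(D+1)D^{D/2}$.
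\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:graver} to the $0/1$ matrix whose rows are the functions $y_F$ for the $D$ faces $F$ of $G$. Hadamard's inequality allows us to take $\Theta=D^{D/2}$. If $T$ and $T'$ lie in the same fiber, then adding the conformal summands of $T'-T$ to $T$ one at a time never produces a negative entry.
\end{proof}

\begin{prop}\label{prop:uppertw}
Let $G$ have $n$ vertices and treewidth at most $k$, and put $N=2^{k+1}n$. Then $\mu(G)\leq N(N+1)2^{(k+2)N/2}$.
\end{prop}

\begin{proof}
Choose a tree decomposition with at most $n$ bags, each of size at most $k+1$. For a table $T$, let $\beta(T)$ be the family of its marginals on the bags. Call a family $g=(g_B)$, with $g_B\in\Z^{\{0,1\}^B}$, \emph{consistent} if adjacent bags have the same marginal on their intersection. We use two standard facts about decomposable models.
\begin{enumerate}
\item Every consistent nonnegative family equals $\beta(T)$ for some table $T$. This follows by adding one bag at a time and matching observations that agree on the intersection.
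\item Two tables with the same $\beta$ are joined by moves of degree two that preserve $\beta$ \cite{Dobra}.
\end{enumerate}

For each face $F$ of $G$, choose a bag $B_F\supset F$. Let $A$ be the matrix of the consistency equations together with the equations $\ip{y_F}{g_{B_F}}=0$. It has at most $N$ columns, its entries lie in $\{0,\pm1\}$, and each row has at most $2^{k+2}$ nonzero entries. By Hadamard's inequality, its minors have absolute value at most $2^{(k+2)N/2}$.

Let $T$ and $T'$ lie in the same fiber, so that $\beta(T')-\beta(T)\in\ker A$. By Lemma~\ref{lem:graver}, this difference is a sum of conformal integer vectors in $\ker A$ of norm at most $N(N+1)2^{(k+2)N/2}$. In view of (2), it suffices to prove the following claim. If $g\in\ker A$ is integral and $\beta(T)+g\geq0$, then a move of degree at most $\|g\|_1$ takes $T$ to a table with bag marginals $\beta(T)+g$.

For each negative entry $g_B(\xi)$, select $|g_B(\xi)|$ observations of $T$ that restrict to $\xi$ on $B$. This is possible because $\beta(T)+g\geq0$. The observations selected at least once form a subtable $T_0$ with at most $\|g\|_1$ observations, and $\beta(T_0)+g\geq0$. By (1), there is a table $T_1$ with $\beta(T_1)=\beta(T_0)+g$. Since $g\in\ker A$, the difference $T_1-T_0$ is a move, and its degree is at most $\|g\|_1$. The table $T-T_0+T_1$ has the required marginals.
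\end{proof}

\end{document}
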